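# Birational maps of moduli of Brill–Noether pairs in large genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C$ be a general curve of genus $g$. Let $G_\alpha(n,d,l)$ be the moduli space of $\alpha$-stable pairs of a bundle of rank $n$ and degree $d$ and an $l$-dimensional space of sections, with $\alpha$ small. Butler conjectured that the dual span maps $G_\alpha(n,d,l)$ birationally to $G_\alpha(l-n,d,l)$. We find all $(n,l)$ with $n\le l/2$ for which this holds in every degree once $g$ is large. They are those for which $n$ divides $l+1$ and $l+1\ge n(n+1)/2$.

## Introduction

Let $C$ be a smooth complex projective curve of genus $g\ge2$ with canonical bundle $K$. A Brill–Noether pair, or coherent system, of type $(n,d,l)$ is a bundle $E$ of rank $n$ and degree $d$ with an $l$-dimensional subspace $V\subseteq H^0(E)$. Throughout, $m=l-n$ is positive and $\alpha>0$ is small. Then $(E,V)$ is $\alpha$-stable when $E$ is semistable and every proper subbundle $E'$ of the same slope has $\dim (V\cap H^0(E'))/\operatorname{rank}E'<l/n$.

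These pairs have a moduli space $G_\alpha(n,d,l)$. Each component has dimension at least
$$\rho=\rho(n,d,l)=ld-nm(g-1)-l^2+1,$$
a number symmetric in $n$ and $m$. If $V$ spans $E$, there is an exact sequence
$$0\to M\to V\otimes\mathcal O\to E\to0,$$
and the moduli space is smooth of dimension $\rho$ at $(E,V)$ when $H^1(M^*\otimes E)=0$. See [3] for these facts.

**Definition.** The *dual span* of a spanned pair $(E,V)$ is the pair $(M^*,V^*)$, of type $(m,d,l)$. A component of $G_\alpha(n,d,l)$ is *good* if its general member is spanned and has $\alpha$-stable dual span.

The dual span matches the good components of $G_\alpha(n,d,l)$ birationally with those of $G_\alpha(m,d,l)$ [4, Proposition 3.8]. So it is a birational map of the two spaces exactly when all their components are good. This is what Butler's Conjectures 1 and 2 in [5] together predict for a general curve.

**Definition.** A pair is *degenerate* if some $W\subseteq V$ spans a subsheaf of rank $n'$ with $0<n'<n$ and $\dim W/n'\ge l/n$.

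A spanned degenerate pair in $G_\alpha(n,d,l)$ never has $\alpha$-stable dual span [4, Lemma 4.4].

Butler's main theorem gives a birational map between the loci of spanned pairs for $n=1$, in all degrees, once $g$ is large in terms of $l$. We determine how far a statement of this form extends.

**Main Theorem.** *Let $1\le n\le l/2$. The following are equivalent.*

1. *There is a $g_0$ such that, for every $g\ge g_0$, every $d$, and a general curve of genus $g$, the dual span is a birational map*
$$G_\alpha(n,d,l)\dashrightarrow G_\alpha(l-n,d,l).$$
2. *$n$ divides $l+1$, and $l+1\ge n(n+1)/2$.*

*In this case, for large $g$, every component of either space is generically smooth of dimension $\rho$, and its general member has a stable kernel bundle.*

For example, the conjectures hold in all degrees and all large genera for $n=2$ exactly when $l$ is odd. For $n=3$ the condition is $l\equiv2 \pmod 3$, and for $n=6$ it is $l=23,29,35,\dots$. The next theorem applies to all types.

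**Theorem 2.** *For each $l$ there is a $g_0$ such that the following holds for $g\ge g_0$, all $n<l$, all $d$, and a general curve of genus $g$.*

1. *A component of $G_\alpha(n,d,l)$ is good if and only if its general member is spanned and nondegenerate. The kernel bundle of its general member is then stable.*
2. *A good component is generically smooth of dimension $\rho$, except possibly when $l=2n\ge4$ and $-1\le 2d-n(g+3)\le2$.*

**Remark 1.** For $n=1$, Bhosle, Brambila-Paz and Newstead [2] removed Butler's bound on the genus, and Farkas and Larson [10] proved stability of the kernel for $g\geq 3$. In rank two, certain degrees are treated in [4] for $l=4$ and in [6] for $l=5$. For the exception in Theorem 2, compare the two-dimensional family of type $(2,g+3,4)$, where $\rho=1$, found by Farkas and Ortega [11].

Feyzbakhsh, Novik and Ortega [12, Theorem 1.1 and §3] proved the following, which we use. If $C$ is general, $g\ge8$ and $d>n(2g-2)$, then $G_\alpha(n,d,l)$ is empty or is smooth and irreducible of dimension $\rho$, and its general member is spanned with stable kernel. Our work is in the range $d\le n(2g-2)$.

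**Remark 2.** The proof gives no explicit value of $g_0$. When condition 2 of the Main Theorem fails, we produce a component that is not good in infinitely many genera. We do not decide which of Butler's two conjectures it violates, and we do not list all the degrees in which such components occur.

In §1 we show that a component is good unless its general member contains a subpair lying asymptotically on the Brill–Noether bound. In §2 we bound the number of moduli of such pairs. The positive results follow in §3, and the counterexamples are in §4.

## §1 Stability Results

For fixed $g,n,d,l$, our assertions are constructible conditions on $C$ defined over $\overline{\mathbb Q}$. So from now on we assume that the moduli point of $C$ lies on no proper subvariety of $\mathcal M_g$ defined over $\overline{\mathbb Q}$.

The first lemma adapts the limit multiplicity argument of DeGeorge and Wallach [7].

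**Lemma 1.** *There are numbers $\epsilon_g\to0$ such that $h^0(A)\le\epsilon_g\, g\operatorname{rank}A$ for every semistable bundle $A$ on $C$ with $\mu(A)\le g-1$.*

*Proof.* The relative moduli space of semistable bundles is proper. By semicontinuity it therefore suffices to prove the bound on one curve of each large genus. By [13] we can choose curves whose hyperbolic injectivity radius tends to infinity.

We may assume $A$ is stable. It then has a Hermitian metric of constant central curvature [15]. Uniformize the curve by the unit disc, with $0$ over a given point $x$. The pullback of $A$ is trivial, with squared norm $(1-|z|^2)^\kappa\sum|s_i(z)|^2$, where $\kappa=\mu(A)/(g-1)\le1$. The disc $|z|<t$ embeds in the curve, where $t$ is independent of $x$ and tends to $1$ as $g\to\infty$. The mean value inequality gives
$$\|s\|^2_{L^2}\ge 4\pi c\,|s(x)|^2,\qquad c=-\log(1-t^2).$$
So an orthonormal basis of $H^0(A)$ satisfies $\sum|s_j(x)|^2\le\operatorname{rank}A/(4\pi c)$. Integrating gives $h^0(A)\le(g-1)\operatorname{rank}A/c$. ∎

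We prove assertions about large $g$ by contradiction, starting from a sequence of counterexamples with $g\to\infty$ and $l$ fixed. Fix a nonprincipal ultrafilter on the index set. Each curve, sheaf, map or number below stands for a sequence, and statements are meant to hold on a set of indices in the ultrafilter.

Thus a bounded integer is constant. If $c=O(g)$, then $[c]=\lim c/g$ exists, and $c=o(g)$ means $[c]=0$. Target varieties do not depend on the index. They are smooth, quasi-projective and defined over $\overline{\mathbb Q}$.

**Definition.** Let $A$ be a sheaf of bounded rank whose torsion length and Harder–Narasimhan slopes $\mu_i$ are $O(g)$. Its *weights* are the numbers $[\mu_i]$, counted with rank. We write $A^{\ge\lambda}$ and $A^{>\lambda}$ for the corresponding steps of the Harder–Narasimhan filtration, torsion included. The sheaf is *pure* if it has only one weight, and *positive* if all its weights exceed $1$. A subspace of $H^0(A)$ is *large* if it has codimension $o(g)$.

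The usual properties of slopes give the following rules.

- Weights add under tensor product.
- A map from a bundle with weights $>\lambda$ to a bundle with weights $\le\lambda$ is zero.
- Passing to a subsheaf of colength $c$ changes weights by at most $[c]$.
- For a map of bundles pure of weight $\lambda$, the kernel, image and cokernel are pure of weight $\lambda$, and the torsion of the cokernel has length $o(g)$.

**Lemma 2.** *(a) If $A$ has weights $\lambda_i$, then $[h^0(A)]=\sum\max(\lambda_i-1,0)$ and $[h^1(A)]=\sum\max(1-\lambda_i,0)$.*

*(b) If $A$ is positive and $A'\subseteq A$ has $H^0(A')$ large, then $A/A'$ has finite length $o(g)$.*

*(c) If $A$ is positive, a large subspace of $H^0(A)$ surjects onto $A|_{2x}$ for general $x$.*

*Proof.* For (a), the upper bounds follow from Lemma 1, Serre duality and Riemann–Roch. The lower bounds follow from $h^0(A)\ge\chi(A^{>1})$.

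If (b) fails, there is $A'\subseteq A''\subset A$ of finite colength $c$, with $[c]>0$ so small that $A''$ is positive. Then $[h^0(A'')]=[h^0(A)]-[c]$, a contradiction.

If (c) fails, let $D$ consist of $c$ general points, with $[c]>0$ small. The subspace maps to $A|_{2D}$ with corank at least $c$. This is impossible, because $h^1(A(-2D))=o(g)$. ∎

For a map $f:C\to Y$, let $N_f$ be the cokernel of $df:T_C\to f^*T_Y$. A *relation* is a section of $f^*\Omega_Y\otimes K$. The relations form the dual of $H^1(f^*T_Y)$. The first assertion of the next lemma goes back to Arbarello and Cornalba [1].

**Lemma 3.** *Every relation kills $df$, and the image of $df$ lies in $(f^*T_Y)^{\ge1}$. In particular, a subbundle $A\subseteq U\otimes\mathcal O$ is constant if $\mathcal Hom(A,(U\otimes\mathcal O)/A)$ has weights $<1$.*

*Proof.* We may assume $f$ is nonconstant. The $\overline{\mathbb Q}$-Zariski closure of $(C,f)$ in the moduli stack of maps dominates $\mathcal M_g$, and $(C,f)$ is a generic point of it. By generic smoothness, $f$ extends over every first order deformation of $C$. So $H^1(T_C)\to H^1(f^*T_Y)$ is zero, and the first assertion is the dual statement.

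Put $Q=f^*T_Y/(f^*T_Y)^{\ge1}$. The bundle $Q^*\otimes K$ is positive, hence generically spanned, so $df$ vanishes in $Q$. For the last assertion take $Y$ to be a Grassmannian. ∎

**Lemma 4.** *Let $(f_b,\phi_b)$ be a family of maps $C\to Y$ and relations over a smooth variety $B$. Let $(f,\phi)$ be the member at $b$, and suppose $h^1(f^*T_Y)=o(g)$. Suppose $T_bB$ maps onto a large subspace of $H^0(A)$, where $A\subseteq f^*T_Y$ is a positive subbundle. Then $\phi$ vanishes on $A$.*

*Proof.* View $(f,\phi)$ as a section of the fibration $T^*Y\otimes K\to C$. The preimage of $A$ in its normal bundle is an extension
$$0\to f^*\Omega_Y\otimes K\to\mathcal W\to A\to0 .$$
The left term has $o(g)$ sections, so the image of $T_bB$ in $H^0(\mathcal W)$ is large. Its intersection $T$ with $H^0(\mathcal W^{>1})$ is therefore large, and so is the image of $T$ in $H^0(A)$. By Lemma 2(b), the map $\mathcal W^{>1}\to A$ is generically onto.

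In local coordinates write $f=(y_i(z))$ and $\phi=\sum p_i\,dy_i\otimes dz$. By Lemma 3, $\sum p_iy_i'=0$ throughout the family. So every $(\dot y,\dot p)\in T$ satisfies
$$\sum \dot p_iy_i'+\sum p_i\dot y_i'=0 .$$
By Lemma 2(c), we can choose an element of $T$ that vanishes at a general point $x$ and has any prescribed $\dot y'(x)\in A_x$. Hence $\phi$ kills $A_x$. ∎

**Definition.** A spanned pair of type $(n,d,l)$ is *critical* if $E$ is pure of weight $m/l$ and $M$ is pure of weight $-n/l$. Equivalently, $M^*\otimes E$ is pure of weight $1$.

**Proposition 1.** *Let $(E,V)$ be a very general member of a component of $G_\alpha(n,d,l)$, with $d\le n(2g-2)$. Then one of the following holds.*

1. *The pair is spanned, $H^1(M^*\otimes E)=0$, and $M$ is stable.*
2. *Some $W\subseteq V$ spans a subsheaf $E_1\subseteq E$ such that $(E_1,W)$ is critical, of type $(n_1,d_1,l_1)$ with $l_1/n_1\ge l/n$. Its kernel $M_1$ is a very general member of a family of subbundles of $W\otimes\mathcal O$ of dimension at least $\chi(M_1^*\otimes E)-l_1(l-l_1)$.*

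*Proof.* Let $M$, $I$ and $Q$ be the kernel, image and cokernel of $V\otimes\mathcal O\to E$. Let $\lambda$ be the weight of $E$.

*Step 1: the weights of $M$.* The quotient of $V\otimes\mathcal O$ by $M^{>\lambda-1}$ has weights $\le\lambda$. By Lemma 3, $M^{>\lambda-1}$ is constant. It is therefore zero, as $H^0(M)=0$. From $\deg M+\deg I=0$ we now get $\lambda\ge m/l$.

Put $M_1=M^{\ge\lambda-1}$ and $M_2=M/M_1$, so that $M_2^*\otimes E$ is positive. If $M_1=0$, put $W=0$ and $E_1=0$.

Otherwise let $E_1=((V\otimes\mathcal O)/M_1)^{\ge\lambda}$, which is pure of weight $\lambda$. Its preimage in $V\otimes\mathcal O$ has weights $\ge\lambda-1$, and the quotient has weights $<\lambda$. By Lemma 3 the preimage is a constant subbundle $W\otimes\mathcal O$. The kernel of $E_1\to E$ is pure of weight $\lambda$ and lies in $M_2$, so it is zero. Thus $(E_1,W)$ is a critical subpair, and $1-n_1/l_1=\lambda\ge m/l$.

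*Step 2: counting kernels.* Identify $V$ with $\mathbb C^l$ in all possible ways. Let $B$ be the family of subbundles $M\subset \mathbb C^l\otimes\mathcal O$ arising from general members of the component.

The framed pairs depend on at least $\rho+l^2-1=l\chi(E)-\chi(E,E)$ parameters. Those with a given $M$ depend on at most $\dim\operatorname{Ext}^1(Q,E)$ parameters. A stable pair has only scalar endomorphisms, so $\operatorname{Hom}(Q,E)=0$. Hence
$$\dim B\ge l\chi(E)-\chi(E,E)+\chi(Q,E)=\chi(M^*\otimes E).\tag{1}$$

After shrinking $B$, the data $(W,M_1)$ vary algebraically, in a family $B_1$. We have
$$\dim B_1\le l_1(l-l_1)+h^0(M_1^*\otimes E_1)=o(g).$$
Let $B'$ be a general fibre of $B\to B_1$. Its tangent space lies in $H^0(M_2^*\otimes I)$, and by (1) it is large in $H^0(M_2^*\otimes E)$.

*Step 3: we claim that $H^1(M_2^*\otimes I)=0$.* We may assume $M_2\neq0$. By Lemma 2(b), $Q$ has finite length $o(g)$. So $A_M=M_2^*\otimes I$ is positive.

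Let $Y$ be the variety of triples $(\Lambda_1,\Lambda,\Lambda')$ of subspaces of $V$, of dimensions $\operatorname{rank}M_1,m,m$, with $\Lambda_1\subseteq W\cap\Lambda\cap\Lambda'$. Two members $M,M'$ of $B'$ give a map $f:C\to Y$, with
$$0\to A_M\oplus A_{M'}\to f^*T_Y\to M_1^*\otimes E_1\to0 .$$
In particular $h^1(f^*T_Y)=o(g)$.

If the claim fails, choose nonzero $\phi_M\in H^0(A_M^*\otimes K)$ depending algebraically on $M$. The obstruction to extending $(\phi_M,-\phi_{M'})$ to a relation has the form $\partial\phi_M-\partial\phi_{M'}$. It lies in the fixed space $H^1(M_1\otimes E_1^*\otimes K)$, of dimension $o(g)$.

Replace $B'$ by a general fibre of $M\mapsto\partial\phi_M$. This costs $o(g)$ dimensions and removes the obstruction. Now fix $M'$ and let $M$ vary. Lemma 4 gives $\phi_M=0$, a contradiction.

It follows that
$$\dim B'\le\chi(M_2^*\otimes I)\le\chi(M_2^*\otimes E).$$
The second inequality is strict if $M_2$ and $Q$ are both nonzero. With (1) this gives $\dim B_1\ge\chi(M_1^*\otimes E)$, which is alternative 2 if $M_1\ne0$. If $M_1=0$, it gives $Q=0$ and $H^1(M^*\otimes E)=0$.

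*Step 4: stability when $M_1=0$.* Suppose $M$ is not stable, and let $M'\subset M$ be a proper subbundle of maximal slope. The pullback $T$ of the tangent bundle of the two-step flag variety is an extension
$$0\to H\to T\to M^*\otimes E\to0,$$
where $H=\mathcal Hom(M',M/M')$ has weights $\le0$. Since $M$ is very general, $M'$ deforms with it. So $H^0(T)\to H^0(M^*\otimes E)$ is onto.

By Lemma 2(b), the cokernel of $T^{>1}\to M^*\otimes E$ has length $o(g)$. By Lemma 2(a), its kernel has $[\chi]\ge0$. The kernel lies in $H$, so it is zero. Thus $T/T^{>1}$ contains $H$ with colength $o(g)$, and so has weights $\le 0$.

Now $T/T^{>1}$ is a quotient of $\operatorname{End}V\otimes\mathcal O$. So both it and the kernel of the quotient map are pure of weight $0$, and by Lemma 3 that kernel is constant. Hence some nonzero $u\in\operatorname{End}V$ is orthogonal, for the trace form, to the stabilizer of the flag at every point. Then $u(V)\subseteq M_x$ for all $x$, contradicting $H^0(M)=0$. ∎

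## §2 Results on Critical Pairs

**Definition.** A bundle with a finite increasing filtration by subbundles $F_\lambda$, $\lambda\in\mathbb R$, is *mixed* if each $\operatorname{gr}_\lambda$ is pure of weight $\lambda$. A subbundle of a mixed bundle is *mixed* if the induced filtration makes it so.

Duals, tensor products, and quotients by mixed subbundles are mixed. In this section we identify a subbundle with its generic fibre, so images and sums are understood to be saturated. The next argument is of the kind used by Faltings and Wüstholz [9].

**Lemma 5.** *A filtered map $u:A\to B$ of mixed bundles is strict at the generic point, and its kernel and image are mixed.*

*Proof.* Put $t(A)=\sum\lambda\operatorname{rank}\operatorname{gr}_\lambda A$. A subbundle $A'$ of a mixed bundle has $[\deg A']\le t(A')$, with equality exactly when it is mixed. Give $I=A/\ker u$ the quotient filtration, and give its saturation $I'\subseteq B$ the induced one. Then
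$$t(I)=t(A)-t(\ker u)\le[\deg I]\le[\deg I']\le t(I')\le t(I).$$
So equality holds throughout. ∎

Let $Y=G/P$ be a homogeneous space of a connected linear algebraic group. Suppose $\mathfrak g$ has a $P$-invariant filtration
$$0\subseteq F_{-1}\subseteq F_0=\mathfrak p\subseteq F_1=\mathfrak g,\qquad [F_i,F_j]\subseteq F_{i+j}.$$
A map $f:C\to Y$ then filters $\mathfrak g_C=\mathfrak g\otimes\mathcal O$, with $\operatorname{gr}_1=f^*T_Y$. We call $f$ *critical* if $\mathfrak g_C$ is mixed. A critical pair gives a critical map to the Grassmannian, with $G=GL(V)$ and $F_{-1}=\mathcal Hom(E,M)$.

**Proposition 2.** *Let $f$ be critical, and let $\mathfrak q\subseteq F_0$ consist of the elements that normalize every mixed subbundle of $\mathfrak g_C$. There is a subalgebra $\mathfrak h\subseteq\mathfrak g$ such that $\mathfrak h_C$ is mixed, $F_0\mathfrak h_C=\mathfrak q$, and $\operatorname{gr}_1\mathfrak h_C$ is the smallest subbundle of $f^*T_Y$ that is pure of weight $1$ and contains the image of $df$.*

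*Proof.* Since ranks are bounded, finitely many mixed subbundles $A$ suffice to cut out $\mathfrak q$. So $\mathfrak q$ is the kernel of the filtered map
$$\mathfrak g_C\to \mathcal B=f^*T_Y\oplus\bigoplus_A\mathcal Hom(A,\mathfrak g_C/A),\tag{2}$$
and it is mixed.

Let $Y'\to Y$ be the iterated Grassmann bundle that parametrizes, for each $A$, a chain $A_{-1}\subseteq A_0\subseteq A_1$ with $A_i\subseteq F_i$. The subbundles $A\cap F_i$ lift $f$ to $f':C\to Y'$. The natural map $f'^*T_{Y'}\to\mathcal B$ sends vertical vectors into $F_0\mathcal B$. Since $G$ is transitive on $Y$, its image lies in the mixed subbundle $\mathfrak g_C/\mathfrak q+F_0\mathcal B$. The quotient of this subbundle by $\mathfrak g_C/\mathfrak q$ has weights $\le0$. By Lemma 3, $df'$ therefore maps into $(\mathfrak g_C/\mathfrak q)^{\ge1}$.

In other words, given a nonzero rational vector field $\partial$ on $C$, there is a rational section $\xi$ of $\mathfrak g_C$ with these properties:

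- $\xi$ lifts $df(\partial)$;
- $\partial-\operatorname{ad}\xi$ preserves each $A$;
- the class of $\xi$ lies in $(\mathfrak g_C/\mathfrak q)^{\ge1}$.

The first two properties determine $\xi$ modulo $\mathfrak q$. We may add any mixed subbundle to our finite collection without changing $\mathfrak q$. So $\partial-\operatorname{ad}\xi$ preserves every mixed subbundle.

Let $\mathcal H/\mathfrak q$ be the smallest subbundle of $\mathfrak g_C/\mathfrak q$ that is pure of weight $1$ and contains $\xi$. It injects into $f^*T_Y$, because $F_0/\mathfrak q$ has weights $\le0$. So $\mathcal H$ is mixed, with the required $F_0$ and $\operatorname{gr}_1$. In particular $[\mathfrak q,\mathcal H]\subseteq\mathcal H$.

The bracket $\bigwedge^2(\mathcal H/\mathfrak q)\to\mathfrak g_C/\mathcal H$ goes from weight $2$ to weights $\le1$, so it vanishes. Thus $\mathcal H$ is a subalgebra containing $\xi$. It is preserved by $\partial-\operatorname{ad}\xi$, hence by $\partial$, so it is constant. ∎

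We record three consequences.

- **(A)** A subbundle of $f^*T_Y$ that is pure of weight $1$ is $\mathfrak q$-invariant, since its preimage in $\mathfrak g_C$ is mixed.
- **(B)** $N_f$ is positive exactly when no proper subbundle that is pure of weight $1$ contains the image of $df$. In particular, $N_f$ is positive if $\mathfrak h=\mathfrak g$.
- **(C)** Suppose $\mathfrak g$ is semisimple, its filtration comes from a grading that is nontrivial on each simple factor, and $N_f$ is positive. If $\mathfrak k\subseteq\mathfrak g$ is a subalgebra with $\mathfrak k_C$ mixed and $df$ lying in $\operatorname{gr}_1\mathfrak k_C$, then $\mathfrak k=\mathfrak g$.

To see (C), note that $\operatorname{gr}_1\mathfrak k_C$ is everything by (B). So is $\operatorname{gr}_{-1}\mathfrak k_C$, because $\deg\mathfrak k_C=0$. The brackets of these two pieces span $\operatorname{gr}_0$.

Lemma 4 says nothing when $f^*T_Y$ has weight $1$. In that case we let the curve vary as well.

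**Proposition 3.** *Let $f:C\to Y$ be a map to a smooth variety, with $f^*T_Y$ pure of weight $1$ and $N_f$ positive. Then every relation vanishes on some nonzero subbundle of $f^*T_Y$ that is pure of weight $1$.*

*Proof.* Suppose $\phi$ does not. Then $\phi\neq0$, and its kernel has weights $<1$.

By Lemma 3, $\phi$ induces a map $N_f\to K$, with kernel $N'$ say. Put $A=N'^{>1}$, and let $\mathcal T\subseteq\ker\phi$ be the preimage of $A$ in $f^*T_Y$. Since $[h^0(N_f)]=3$, we have $[\chi(A)]=[h^0(N')]\ge2$. Hence
$$[\chi(\mathcal T)]\ge-1.\tag{3}$$

Spread $(C,f,\phi)$ out to a family $\pi:\mathcal C\to B$, $\Phi:\mathcal C\to Y$, with a relation, over a smooth $\overline{\mathbb Q}$-variety $B$. We arrange that our triple lies over a generic point $b$. Any construction defined over $\overline{\mathbb Q}$ then behaves at $b$ as it does generically. As $B$ dominates $\mathcal M_g$, the space $T=T_bB$ has large image in $H^0(N_f)$.

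*Step 1: a foliation of $B$.* Composing with the relation gives $\theta:T_B\to\pi_*\omega_{\mathcal C/B}$. Let $T_0$ be its kernel. On $T_{0,b}$ there is a skew form $\omega(\nu,\nu')=\theta([\nu,\nu'])$ with values in $H^0(K)$.

Take a section $x$ of $\pi$, and near it write the relation as $\sum p_i\,dy_i\otimes dz$, where the $y_i$ are coordinates on $Y$. The value of $\theta$ at $x$ is the $1$-form $x^*\sum p_i\,dy_i$ on $B$. So the value of $\omega$ at $x$ is the restriction of $-x^*\sum dp_i\wedge dy_i$. It has rank at most $2\dim Y$.

Therefore the image $R$ of $\omega:T_{0,b}\otimes\mathcal O\to T_{0,b}^*\otimes K$ has bounded rank. The induced pairing $R\otimes R\to K$ vanishes on $R^{>1}\otimes R^{>1}$, since $K$ has weight $2$.

The bundles $R/R^{>1}$ and $N'/A$ have $o(g)$ sections. Choose $o(g)$ general points $x_j$ such that no nonzero section of either bundle vanishes at all of them. After an étale base change, we may take the $x_j$ to be sections of $\pi$ defined over $\overline{\mathbb Q}$. Let $\mathcal D\subseteq T_0$ be cut out by the differentials of all the functions $x_j^*y_i$ and $x_j^*p_i$.

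A vector in $\mathcal D_b$ gives sections of $R$ and $N'$ that vanish at every $x_j$. These sections therefore lie in $R^{>1}$ and $A$. So $\omega$ vanishes on $\mathcal D$, and $\mathcal D$ is closed under brackets. Moreover $\mathcal D_b$ has codimension $o(g)$ in $T_{0,b}$, so its image in $H^0(A)$ is large.

Let $\mathcal C_0\to B_0$ be the family over the local leaf of $\mathcal D$ through $b$. By Lemma 2(b), the image $\mathcal T_0$ of $d\Phi:T_{\mathcal C_0}|_C\to f^*T_Y$ has colength $o(g)$ in $\mathcal T$.

*Step 2: the weights of $\mathcal T$ are greater than $0$.* Its weights $\lambda_i$ are less than $1$, and (3) says $\sum(1-\lambda_i)\le1$. This proves the claim if $\operatorname{rank}\mathcal T\ge2$.

Suppose the rank is $1$. Then all the curves over $B_0$ map onto $f(C)$. The family of maps over $B_0$ is not constant, so $f$ is not birational onto its image. The Jacobian of $C$ is simple, so $f$ factors through a map to $\mathbb P^1$, of degree at least $g/2$. Then $\mathcal T$ contains the pullback of $T_{\mathbb P^1}$ and has weight at least $1$, a contradiction.

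*Step 3: a Plücker formula.* Let $\mathcal Q$ be the cokernel of $T_{\mathcal C_0}\to\Phi^*T_Y$, modulo torsion. It is a bundle near $C$, and restricts to $N_f/A$. Coordinates on $B$ transverse to the leaves give a linear map
$$U=T/\mathcal D_b\to H^0(\mathcal C_0,\mathcal Q).$$
By Lemma 2(b), the image of $U$ in $H^0(C,\mathcal Q)$ has unbounded dimension.

Near a general point of $C$, the map $\Phi$ has constant rank over each leaf. So the leaves sweep out a family of submanifolds $\Lambda_t\subset Y$, and our sections of $\mathcal Q$ are pullbacks of normal vector fields along $\Lambda_0$.

Let $U^j\subseteq U\otimes\mathcal O_C$ be the kernel of the map to $(j-1)$-jets of $\mathcal Q$ on $\mathcal C_0$, with $U^0=U\otimes\mathcal O_C$. By the previous paragraph, taking leading terms gives injections
$$U^j/U^{j+1}\hookrightarrow\operatorname{Sym}^j\mathcal T_0^*\otimes\mathcal Q|_C .$$
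So for each fixed $j$ the rank $r_j$ of this quotient is bounded.

Also $r_j\ge1$. Indeed, differentiation along $C$ takes $U^{j+1}$ into $U^j$. If the two were equal, they would be a constant subspace of bounded codimension in $U$ whose sections vanish on $C$. This is impossible.

Let $\epsilon>0$ be the least weight of $\mathcal T$, and let $c$ be the greatest weight of $\mathcal Q|_C$. A quotient of a trivial bundle has nonnegative degree, so
$$0\le\sum_{i\le j}r_i(c-i\epsilon)$$
for every fixed $j$. This fails for large $j$. ∎

We now use Satake's classification [16], [8, 1.3]. Suppose a simply connected simple group $S$ acts irreducibly on $V$, and a semisimple element $\varpi\in\mathfrak s$ has exactly two eigenvalues, of multiplicities $m$ and $n$. The orbit $Y$ of the first eigenspace in the Grassmannian is closed. Up to isomorphism, the possibilities are as follows.

| Case | $S$ | $V$ | $\dim Y$ | $l^2/nm$ |
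|---|---|---|---|---|
| 1 | $SL_l$ | standard | $nm$ | any |
| 2 | $Sp_{2n}$, $n\ge2$ | standard | $n(n+1)/2$ | $4$ |
| 3 | $SL_{r+1}$ | $\bigwedge^j$, $2\le j\le r-1$ | $r$ | $(r+1)^2/(j(r+1-j))$ |
| 4 | $Spin_{2n}$, $n\ge5$ | vector | $n(n-1)/2$ | $4$ |
| 5 | $Spin_{r+2}$, $r\ge5$ | spin or half-spin | $r$ | $4$ |

For a type $(n,d,l)$, put $a=\gcd(n,l)$ and $(n,m,l)=a(n_0,m_0,l_0)$. Write
$$\rho=1+aw,\qquad w=l_0d-a\bigl(n_0m_0(g-1)+l_0^2\bigr).$$
The integer $w$ is additive on types with the same ratio $l/n$.

**Proposition 4.** *Let $(E,V)$ be a nondegenerate critical pair. Then $M$ is stable. For some $(S,Y)$ in the table, the map to the Grassmannian factors through a critical map $f:C\to Y$ with $N_f$ positive and $H^1(f^*T_Y)=0$. The number*
$$\rho_S=h^0(f^*T_Y)-\dim S$$
*is nonnegative. It equals $\rho$ in case 1, equals $n+w(n+1)/2$ in case 2, and is less than $\rho$ in cases 3–5.*

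*Proof.* The bundle $V\otimes\mathcal O$ is mixed. If $W\subseteq V$ spans a subsheaf of rank $n'$, then $t(W\otimes\mathcal O)=n'-(n/l)\dim W$. So nondegeneracy says that no proper nonzero constant subbundle is mixed. By Lemma 5 applied to an eigenspace, every endomorphism of $V$ preserving $M$ is a scalar.

Apply Proposition 2 with $G=GL(V)$. The element of $\operatorname{gr}_0$ acting by $-n/l$ on $M$ and by $m/l$ on $E$ normalizes every graded subspace. Since (2) is strict, this element lifts to $\mathfrak q$. So for general $x$, the algebra $\mathfrak h$ contains an element $\varpi$ with eigenvalues $-n/l$ and $m/l$ whose first eigenspace is $M_x$.

The associative algebra generated by $\mathfrak h$ is mixed. So is its radical $J$, which is the kernel of the trace form. Hence $JV$ is mixed, and so $J=0$. An endomorphism commuting with $\mathfrak h$ preserves $M$ and is a scalar. Therefore $V$ is irreducible, and $\mathfrak h=\mathbb C\oplus\mathfrak s$ with $\mathfrak s$ semisimple.

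Since $\varpi$ has only two eigenvalues, it lies in one simple factor of $\mathfrak s$, the same one for infinitely many $x$. The other factors preserve $M$, so they are zero. Thus $\mathfrak s$ is simple.

The curve is tangent to the $S$-orbits, so it lies in the closed orbit $Y$ of $M_x$. The parabolic $\mathfrak q_x$ acts irreducibly on $M_x$ and on $T_{Y,f(x)}$. A subbundle $M'\subseteq M$ that is pure of the same weight is $\mathfrak q$-invariant, because $\mathcal Hom(E,M')$ is mixed. So $M$ is stable.

By (A), $f^*T_Y$ has no proper nonzero subbundle that is pure of weight $1$. So $N_f$ is positive, and Proposition 3 gives $H^1(f^*T_Y)=0$. The map $\mathfrak s\to H^0(f^*T_Y)$ is injective, because its kernel preserves $M$. So $\rho_S\ge0$.

The variety $Y$ has Picard number one. Hence a homogeneous bundle on which $\varpi$ acts by $1$ pulls back to a bundle of the same slope as $M^*\otimes E$. This gives
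$$\rho_S=\sigma\dim Y-\dim S,\qquad\text{where }\ \sigma=\frac dn+\frac dm-g+1=\frac{\rho+l^2-1}{nm}.$$
Cases 1 and 2 follow. In cases 3–5, the table gives $\sigma\ge\dim S/\dim Y>l^2/nm$. Therefore
$$\rho-\rho_S=\sigma(nm-\dim Y)+\dim S-l^2+1\ge nm\frac{\dim S}{\dim Y}-l^2+1>0.\qquad∎$$

In particular, every nondegenerate critical pair satisfies
$$w\ge-1,\qquad \rho_S\le 1+aw+a(a-1)\le a(w+a).\tag{4}$$
If $l_0\ge3$, then $\rho_S\le1+aw$, and $w=-1$ forces $a=1$.

Now take two nondegenerate critical pairs $(E,V)$ and $(E',V')$ with $l/n=l'/n'$. Apply Proposition 2 to $(f,f'):C\to Y\times Y'$, with $G=S\times S'$. By (C), $\mathfrak h$ surjects onto both simple factors. There are two possibilities.

- *The pairs are independent:* $\mathfrak h=\mathfrak s\oplus\mathfrak s'$. Put $\Sigma=S\times S'$, $X=Y\times Y'$ and $\rho_\Sigma=\rho_S+\rho_{S'}$.
- *The pairs are linked:* $\mathfrak h$ is the graph of an isomorphism. By strictness it identifies $(S,Y,f)$ with $(S',Y',f')$. Put $\Sigma=S$, $X=Y$ and $\rho_\Sigma=\rho_S$.

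In both cases the map $\gamma:C\to X$ has $N_\gamma$ positive and $H^1(\gamma^*T_X)=0$. For an irreducible $\Sigma$-summand $U$ of $V'^*\otimes V$, put $\mathcal U=\operatorname{gr}_1(U\otimes\mathcal O)$. The direct sum of these bundles is $M'^*\otimes E$.

**Lemma 6.** *Let $U_1,\dots,U_k$ be nontrivial irreducible summands of $V'^*\otimes V$, with $k$ bounded and repetitions allowed. Let $\xi_i\in H^0(\mathcal U_i)$, and suppose that the sections attached to the same $U$ are independent modulo the image of $U$. Then $\sum h^1(\mathcal U_i)\le\rho_\Sigma$.*

*Proof.* Put $\mathbf U=\bigoplus U_i$. Let $\tilde X$ be the total space of the homogeneous bundle $\operatorname{gr}_1\mathbf U$ on $X$. It is homogeneous under $G=\Sigma\ltimes\mathbf U$, and the $\xi_i$ lift $\gamma$ to a critical map $\tilde\gamma:C\to\tilde X$.

We first show that its subalgebra $\mathfrak h$ is all of $\mathfrak g$. By (C), it surjects onto $\operatorname{Lie}\Sigma$. If $\mathfrak h\ne\mathfrak g$, then $\mathfrak h\cap\mathbf U$ lies in the kernel of a surjection $\mathbf U\to U$ onto an irreducible module. This surjection sends our sections to a nontrivial combination $\xi\in H^0(\mathcal U)$.

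The image of $\mathfrak h$ in $\operatorname{Lie}\Sigma\ltimes U$ is a Levi subalgebra. After changing $\xi$ by an element of $U$, we may take it to be $\operatorname{Lie}\Sigma$. It is mixed, so its projection to $\operatorname{Lie}\Sigma$ is strict. This says that the isotropy algebra of $\gamma(x)$ fixes $\xi(x)$ for general $x$. That algebra contains the grading element, which acts on $\mathcal U_x$ by $1$. So $\xi=0$, contrary to independence. Hence $\mathfrak h=\mathfrak g$, and $N_{\tilde\gamma}$ is positive.

Next we show that $H^1(\tilde\gamma^*T_{\tilde X})=0$, by induction on $k$. The case $k=0$ is known. By Proposition 3, a relation kills a nonzero subbundle $\mathcal G$ that is pure of weight $1$. By (A), $\mathcal G$ is invariant under the isotropy algebra.

The subbundle $\mathcal G$ meets the vertical part $\bigoplus\mathcal U_i$. Indeed, if its projection to $\gamma^*T_X$ is nonzero, that projection contains the tangent bundle of a factor of $X$. Brackets with $F_0\mathbf U$ then give nonzero vertical vectors in $\mathcal G$.

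The fibres $\mathcal U_x$ are irreducible under the Levi subgroup, and are nonisomorphic for different $U$. So the vertical part of $\mathcal G$ has the form $\bigoplus_U\mathcal U\otimes R_U$, where each $R_U$ is a subbundle of a trivial bundle. Each $R_U$ has weight $0$, so it is constant by Lemma 3. The relation therefore comes from a quotient of $\mathbf U$ with fewer summands. By induction it is zero.

Consequently $H^0(\gamma^*T_X)\to\bigoplus H^1(\mathcal U_i)$ is onto. Its kernel contains $\operatorname{Lie}\Sigma$, and the lemma follows. ∎

**Proposition 5.** *For two nondegenerate critical pairs with the same ratio,*
$$h^0(M'^*\otimes E)\le ll'+aw'+a'w+2aa'.$$
*If $l_0\ge3$ and $w,w'\ge0$, then $2aa'$ can be replaced by $aa'$.*

*Proof.* Put $c=h^0(M'^*\otimes E)-ll'$ and $e=h^1(M'^*\otimes E)$. Also put $s=w+a$ and $s'=w'+a'$, which are nonnegative. Riemann–Roch gives
$$c-e=(a'm_0w+an_0w')/l_0.\tag{5}$$

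Suppose first that the pairs are independent and the asserted bound fails. For either version of the bound, (5) gives
$$e>aa'\qquad\text{and}\qquad e>(s+s')/l_0 .$$
By (4), $\rho_\Sigma\le aa'(s+s')$. We also have $c>0$ and $\rho_\Sigma\le aa'c$. For the first bound this holds because $c>s+s'$. For the second it holds because $c\ge w+w'+2$ and $\rho_\Sigma\le2+aw+a'w'$.

So $k=\min(c,l_0aa')$ satisfies $ke>\rho_\Sigma$. This contradicts Lemma 6, applied to $k$ copies of the irreducible module $V'^*\otimes V$.

Now suppose the pairs are linked. By the table, either $V'\cong V$, or $l=2n$ and $V'$ is the dual of $V$ (case 1) or the other half-spin module (case 5). So $a'=a$ and $w'=w$, and $V'^*\otimes V$ is multiplicity free. By (5), we must show that $e\le aw+2a^2$, and that $e\le aw+a^2$ when $l_0\ge3$.

By Lemma 6, the summands with $h^0(\mathcal U)>\dim U$ contribute at most $\rho_S$ to $e$. Every other nontrivial summand has
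$$h^1(\mathcal U)\le\dim U-\sigma\operatorname{rank}\mathcal U.\tag{6}$$
Since $2\operatorname{rank}\mathcal U=\operatorname{tr}_U\varpi^2$, the ratio $\operatorname{rank}\mathcal U/\dim U$ is proportional to the Casimir eigenvalue of $U$. For the adjoint module, the right side of (6) is $-\rho_S\le0$. So only summands with smaller Casimir eigenvalue than the adjoint module can contribute.

There is at most one such nontrivial summand, and it occurs only when $l=2n\ge4$. Then $a=n$ and $\sigma=4+w/a$. The possibilities, with bounds for the right side of (6), are:

- $\bigwedge^2V$ in case 1, with bound $a$;
- $\bigwedge^2V/\mathbb C$ in case 2, with bound $(a-1)(1-w/2)$;
- the vector module in case 5, with bound $r+2-\sigma\le2a-4$.

Each bound is at most $2a-2$. So by (4), $e\le\rho_S+2a-2\le aw+2a^2$. If $l_0\ge3$, then $e\le\rho_S\le aw+1$. ∎

**Proposition 6.** *Let $B$ be an irreducible family of subbundles $M\subset V\otimes\mathcal O$ whose very general member defines a critical pair of type $(n,d,l)$. Then $w\ge-a$ and*
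$$\dim B\le\chi(M^*\otimes E)+a(a-1).$$
*Suppose also that $l_0\ge3$ and that no integer $d_0$ has $\rho(n_0,d_0,l_0)=0$. Then $w\ge0$, and $a(a-1)$ can be replaced by $a(a-1)/2$.*

*Proof.* Choose a maximal flag of subspaces $W_i\subseteq V$ with $W_i\otimes\mathcal O$ mixed. The quotients $V_i=W_i/W_{i-1}$ give nondegenerate critical pairs $(E_i,V_i)$ of the same ratio, with kernels $M_i$.

The image $M_i'$ of $M\cap (W_i\otimes\mathcal O)$ in $V_i\otimes\mathcal O$, taken without saturating, has some finite colength $t_i$ in $M_i$. Put $t=\sum t_i$. Then $a=\sum a_i$ and $w=\sum w_i+l_0t$. The bounds on $w$ follow from (4) and the sentence after it. Under the extra hypotheses, every $w_i\ge0$.

Now count parameters.

- The flag depends on $\sum_{i<j}l_il_j$ parameters.
- By Proposition 4, each $M_i$ depends on at most $l_i^2-1+\rho_{S_i}$ parameters.
- Each $M_i'\subseteq M_i$ depends on $m_it_i$ parameters.
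- Given these data, $M$ is built by lifting the $M_j'$ one after another. The lifts depend on at most
$$\sum_{i<j}\dim\operatorname{Hom}\bigl(M_j',(V_i\otimes\mathcal O)/M_i'\bigr)\le\sum_{i<j}\bigl(h^0(M_j^*\otimes E_i)+m_jt_i+n_it_j\bigr)$$
parameters.

The terms involving the $t_i$ add up to at most $lt=al_0t$. By (4) and Proposition 5, the total is at most $l^2+aw+a(a-1)$. Under the extra hypotheses it is at most $l^2+aw+\sum_{i<j}a_ia_j$. Finally, $\chi(M^*\otimes E)=l^2+aw$. ∎

## §3 Main Results

By the theorem of [12] quoted in Remark 1, we need only consider $d\le n(2g-2)$.

*Proof of Theorem 2.* The general member of a good component is spanned and nondegenerate. Conversely, let $Z$ be a component whose very general member is spanned and nondegenerate. In alternative 1 of Proposition 1, all the assertions hold.

In alternative 2, nondegeneracy forces $W=V$, so the pair is critical. By Proposition 4, $M$ is stable and $Z$ is good. The general members of $Z$ come from maps to $Y$, taken modulo $S$. So $\rho\le\dim Z\le\rho_S$, which excludes cases 3–5.

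In case 1, $H^1(M^*\otimes E)=0$. In case 2, we have $w=2d-n(g+3)$ and
$$n+w(n+1)/2\ge\max(0,1+nw).$$
This gives $-1\le w\le2$. ∎

*Proof of Main Theorem, (2) implies (1).* We must treat both moduli spaces, so now let $n$ denote either of the two ranks. Condition (2) says that, for some $q\ge2$, either

- (i) $n=qm-1$, or
- (ii) $m=qn-1$ and $n\le2q+1$.

In both cases $\gcd(n,l)=1$. We show that every component of $G_\alpha(n,d,l)$ is good. The last assertion of the Main Theorem then follows from Theorem 2.

We may assume that alternative 2 of Proposition 1 holds. Let $a,n_0,m_0,l_0,w$ be the invariants of the critical pair $(E_1,W)$. Put
$$\Gamma=\chi(M_1^*\otimes E)-\chi(M_1^*\otimes E_1)-l_1(l-l_1).$$
Propositions 1 and 6 give
$$\Gamma\le a(a-1).\tag{7}$$
Put $u=nm_0-mn_0$ and $v=n_1d-nd_1$. Both are nonnegative, and Riemann–Roch gives
$$n_0\Gamma=al_0u+m_0v+(n-an_0)w.\tag{8}$$

Suppose $u=0$. Since $\gcd(n,l)=1$, we have $a=1$, $n_1=n$ and $W=V$. Then (7) and (8) give $v=0$, so $E_1=E$. The pair is critical, and it is nondegenerate because $n$ and $l$ are coprime. By Proposition 4 the component is good.

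Suppose $u>0$. Then $n_1<n$, and $\alpha$-stability gives $v>0$. Using $w\ge-a$ in (7) and (8), we obtain
$$l_0u+n_0<n.\tag{9}$$
We derive a contradiction in each case.

*Case (i).* Put $j=qm_0-n_0$. Then $u=jm-m_0$, so $j\ge1$. We also have
$$jn=qu+n_0\qquad\text{and}\qquad q\le qm_0=j+n_0\le jl_0 .$$
Hence $n\le l_0u+n_0$, contrary to (9).

*Case (ii).* Here $u=n(m_0-qn_0)+n_0$. By (9), both $u$ and $n_0$ lie strictly between $0$ and $n$, so $m_0=qn_0$. Thus $(n_0,m_0,l_0)=(1,q,q+1)$ and $u=1$. Also $a\le n-1\le2q$, and
$$\Gamma=a(q+1)+qv+(n-a)w .$$

Suppose no integer $d_0$ has $\rho(1,d_0,q+1)=0$. Then Proposition 6 gives $w\ge0$ and $\Gamma\le a(a-1)/2$. But $\Gamma>a(q+1)>a(a-1)/2$.

Suppose there is such a $d_0$. Put $t=d-nd_0$ and $t_1=d_1-ad_0$. Then $w=(q+1)t_1-a$, so $t_1\ge0$. Also $v+(n-a)t_1=a(t-t_1)$ is a positive multiple of $a$. Therefore
$$\Gamma\ge a(q+1)+qa-a(n-a)=a(2q+1-n)+a^2\ge a^2,$$
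contrary to (7). ∎

## §4 Counterexamples

*Proof of Main Theorem, (1) implies (2).* Suppose (2) fails. After exchanging $n$ and $m$ if necessary, there is an $r\ge1$ such that either

- (a) $rm\le n\le(r+1)m-2$, or
- (b) $m=rn-1$ and $n\ge2r+2$.

Case (a) occurs when the smaller rank does not divide $l+1$. Case (b) occurs when it divides $l+1$ but the inequality in (2) fails. For every large genus of the form $g=(r+1)h$, we find a component that is not good.

We have $\rho(1,r(h+1),r+1)=0$. By classical Brill–Noether theory, $C$ has finitely many line bundles $L_i$ of degree $r(h+1)$ with $r+1$ sections. They are spanned, and their number tends to infinity with $h$. Their dual spans have rank $r$ and slope $h+1$, and are stable by [5, Theorem 2].

We use the construction of stable bundles by elementary transformations, as in Mercat [14].

In case (a), let $F$ be the direct sum of the dual spans $E_1,\dots,E_m$ of $L_1,\dots,L_m$ and of $n-rm$ general effective line bundles of degree $h+1$. The given sections of the summands form a space $V$ of dimension $l$.

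In case (b), let $F=L_1\oplus\dots\oplus L_n$ and $E_1=L_1$. Let $V\subset H^0(F)$ be a hyperplane containing $H^0(L_1)$. Again $\dim V=l$.

In both cases $F$ is a sum of nonisomorphic stable bundles of the same integer slope. Let $E\supset F$ be a general elementary transformation with $E/F$ of length one. If a proper subbundle $E'\subset E$ had $\mu(E')>\mu(F)$, then $E'\cap F$ would be a partial sum of the summands and would not be saturated in $E$. This does not happen for general $E$, so $E$ is stable.

The pair $(E,V)$ contains the spanned pair $(E_1,W)$, where $\dim W=l_1=r+1$. Any pair of our type containing $(E_1,W)$ is degenerate. If $M_1$ is the kernel bundle of $(E_1,W)$, Riemann–Roch gives
$$l_1l-\chi(M_1^*\otimes E)=\begin{cases}(r+1)m-n-1&\text{in case (a),}\\ n-2r-1&\text{in case (b).}\end{cases}$$
This number is at least $1$.

*Suppose $l\ne2n$.* The deformations of the inclusion $E_1\subset E$, with $E_1$ fixed, form a smooth stack of dimension $-\chi(E/E_1,E)$. Adding a space of sections $V\supseteq W$ gives, by the usual determinantal estimate, a space of dimension at least
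$$-\chi(E/E_1,E)+(l-l_1)(\chi(E)-l)=\rho-1+l_1l-\chi(M_1^*\otimes E)\ge\rho .$$
Every map of pairs $(E_1,W)\to(E,V)$ lands in $F$, and $\operatorname{Hom}(E_1,F)=\mathbb C$. So near our point this space maps injectively to $G_\alpha(n,d,l)$.

We thus have an irreducible family of degenerate pairs of dimension at least $\rho$. By Theorem 2, a good component has dimension $\rho$ and nondegenerate general member. So a component containing this family is not good.

*Suppose $l=2n$.* Then $r=1$, $n\ge2$, and $F=L_1\oplus\dots\oplus L_n$ is a sum of pencils, each with $a=1$ and $w=-1$. Propositions 4 and 5 give $h^0(L_1^2)=3$ and $h^0(L_1\otimes L_i)\le4$. So $h^0(L_1\otimes F)\le4n-1$.

If $H^1(L_1\otimes F)\ne0$, a general elementary transformation does not increase $h^0$. Otherwise $h^0(L_1\otimes E)=3n+1$. In either case $h^0(L_1\otimes E)<4n$.

By semicontinuity, the multiplication map $H^0(L_1)\otimes V'\to H^0(L_1\otimes E')$ has a kernel for every pair $(E',V')$ near $(E,V)$. By the base point free pencil trick, each such pair contains $(L_1,H^0(L_1))$ and is degenerate. So no component through $(E,V)$ is good. ∎

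## References

[1] E. Arbarello and M. Cornalba, *Su una congettura di Petri*, Comment. Math. Helv. 56 (1981).

[2] U. N. Bhosle, L. Brambila-Paz and P. E. Newstead, *On linear series and a conjecture of D. C. Butler*, Internat. J. Math. 26 (2015), arXiv:1304.4495.

[3] S. Bradlow, O. García-Prada, V. Muñoz and P. E. Newstead, *Coherent systems and Brill–Noether theory*, Internat. J. Math. 14 (2003), arXiv:math/0205317.

[4] L. Brambila-Paz, O. Mata-Gutiérrez, P. E. Newstead and A. Ortega, *On generated coherent systems and a conjecture of D. C. Butler*, arXiv:1711.04815.

[5] D. C. Butler, *Birational maps of moduli of Brill–Noether pairs*, arXiv preprint, 1997.

[6] A. Castorena and G. H. Hitching, *On α-stability and linear stability of generated coherent systems*, arXiv:2409.12794.

[7] D. DeGeorge and N. Wallach, *Limit formulas for multiplicities in $L^2(\Gamma\backslash G)$*, Ann. of Math. 107 (1978).

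[8] P. Deligne, *Variétés de Shimura: interprétation modulaire, et techniques de construction de modèles canoniques*, Proc. Sympos. Pure Math. 33, Part 2 (1979).

[9] G. Faltings and G. Wüstholz, *Diophantine approximations on projective spaces*, Invent. Math. 116 (1994).

[10] G. Farkas and E. Larson, *The minimal resolution property for points on general curves*, arXiv:2209.11308.

[11] G. Farkas and A. Ortega, *The maximal rank conjecture and rank two Brill–Noether theory*, arXiv:1010.4060.

[12] S. Feyzbakhsh, A. Novik and A. Ortega, *Butler's conjecture for K3 curves*, arXiv:2611.08333.

[13] M. Katz and S. Sabourau, *Logarithmic systolic growth for hyperbolic surfaces in every genus*, arXiv:2407.02041.

[14] V. Mercat, *Le problème de Brill–Noether et le théorème de Teixidor*, Manuscripta Math. 98 (1999).

[15] M. S. Narasimhan and C. S. Seshadri, *Stable and unitary vector bundles on a compact Riemann surface*, Ann. of Math. 82 (1965).

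[16] I. Satake, *Holomorphic imbeddings of symmetric domains into a Siegel space*, Amer. J. Math. 87 (1965).
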